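\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amsfonts}
\usepackage{xspace}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{algo}[theorem]{Algorithm}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\PCG}{\textsc{Partial Complement to $\mathcal{G}$}\xspace}
\newcommand{\PCRR}{\textsc{Partial Complement to $r$-Regular}\xspace}
\newcommand{\defproblem}[3]{%
  \par\medskip\noindent
  \fbox{\begin{minipage}{0.96\textwidth}
  #1\\ \textbf{Input:} #2\\ \textbf{Question:} #3
  \end{minipage}}\par\medskip}

\title{Partial complementation of graphs by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

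\begin{document}
\maketitle

\begin{abstract}
Partial complementation reverses all adjacencies inside one set of vertices. Fomin, Golovach, Str{\o}mme, and Thilikos proved that for every class $\cG$ of triangle-free graphs recognizable in time $f(n)$, one can decide in time $\bigO(n^6+n^4\cdot f(n))$ whether one such operation takes a given graph into $\cG$. We give a simpler proof with the same running time. Because $3$ does not divide $10$, only $\bigO(n^4)$ vertex sets can produce a triangle-free graph, and these can be listed by adding one vertex at a time. The same method handles $d$-degenerate classes in time $f(n)\cdot n^{\bigO(d)}$. We also give a short proof that the problem is NP-complete for regular graphs.
\end{abstract}

\section{Introduction}

A graph modification problem asks whether prescribed operations can move a given graph into a target class. Usually each operation is small, such as the deletion of an edge, and their number is limited. In partial complementation, introduced by Kami\'nski, Lozin, and Milani\v{c}~\cite{KLM}, there is a single operation, but it may involve any number of vertices.

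For a graph $G$ and a set $S\subseteq V(G)$, the \emph{partial complement} $G\oplus S$ arises from $G$ by reversing the adjacency of every two distinct vertices of $S$. All graphs are finite and simple, and $n$ denotes $|V(G)|$. Fomin, Golovach, Str{\o}mme, and Thilikos~\cite{FGST} studied the following problem for a fixed graph class $\cG$.

\defproblem{\PCG}{A graph $G$.}{Is $G\oplus S\in\cG$ for some $S\subseteq V(G)$?}

Their leading result solves this problem in time $\bigO(n^6+n^4\cdot f(n))$ for every triangle-free class $\cG$ recognizable in time $f(n)$. The proof treats separately the solutions $S$ that are small, that contain a non-edge, and that are large cliques. Each of the last two cases has its own structural lemma and its own procedure, which guesses two vertices of $S$ and enumerates split partitions inside their neighborhoods. Antony et al.~\cite{AGPSSS} extended this technique to $K_t$-free classes by using generalized split partitions of four vertex sets. For $t=3$ their bound is $\bigO(n^{52}\cdot f(n))$. Polynomial time also follows from the theorem on sparse--dense partitions of Feder, Hell, Klein, and Motwani~\cite{FHKM}, because both $G-S$ and the complement of $G[S]$ must be triangle-free. That theorem bounds the number of candidates for $S$ by $n^{10}$, so it does not give the running time of~\cite{FGST}.

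In this paper we count the possible solutions without describing their structure. We obtain simpler proofs of the following results, which are Theorems~5, 6, and~17 in the arXiv version of~\cite{FGST}. The first is our main subject.
\begin{itemize}
\item For a triangle-free class $\cG$ recognizable in time $f(n)$, time $\bigO(n^6+n^4\cdot f(n))$ suffices (Theorem~\ref{thm:tf}). The proof treats all solutions alike, guesses no vertices, and uses no split partitions.
\item For a $d$-degenerate class $\cG$ recognizable in time $f(n)$, time $f(n)\cdot n^{\bigO(d)}$ suffices (Theorem~\ref{thm:deg}). The exponent in~\cite{FGST} is $2^{\bigO(d)}$ and comes from a separate argument. Here we reuse the first algorithm.
\item For $r$-regular graphs, with $r$ in the input, the problem is NP-complete (Theorem~\ref{thm:reg}). Isolated vertices take the place of the gadget of~\cite{FGST}.
\end{itemize}
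We do not revisit the results of~\cite{FGST} on $M$-partitions and clique-width.

The algorithms rest on two textbook facts, the Sauer--Shelah lemma and Ramsey's theorem for six vertices. Their short proofs are included in the appendix. The idea of bounding a set of solutions by the Sauer--Shelah lemma in order to list it was used by Anand, Lee, and Sharma~\cite{ALS} for complete constraint satisfaction instances. Lemma~\ref{lem:close} is an instance of the observation behind sparse--dense partitions~\cite{FHKM}; see also~\cite{KP,AGPSSS}. What we add is the five-vertex count in Lemma~\ref{lem:count}, which gives the exponent $4$, and the use of Lemma~\ref{lem:close} to test each candidate in linear time, which gives the exponent $6$.

\section{Complementing to triangle-free classes}\label{sec:tf}

Call a set $S\subseteq V(G)$ \emph{good for $G$} if $G\oplus S$ is triangle-free. When $\cG$ is a triangle-free class, every solution is good. We will list all good sets and run the recognition algorithm for $\cG$ on each resulting graph. The following is immediate from the definition of $\oplus$.

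\begin{observation}\label{obs:restrict}
For all $S,X\subseteq V(G)$, we have $(G\oplus S)[X]=G[X]\oplus(S\cap X)$. In particular, if $S$ is good for $G$, then $S\cap X$ is good for $G[X]$.
\end{observation}

A family $\cF$ of sets \emph{shatters} a set $X$ if every subset of $X$ equals $S\cap X$ for some $S\in\cF$. We use the Sauer--Shelah lemma in the following weak form.

\begin{proposition}[\cite{Sauer,Shelah}]\label{prop:ss}
Let $k\geq0$. If a family $\cF$ of subsets of an $n$-element set shatters no set of size $k+1$, then $|\cF|\leq(n+1)^k$.
\end{proposition}

\begin{lemma}\label{lem:count}
At most $(n+1)^4$ sets are good for $G$.
\end{lemma}

\begin{proof}
Otherwise the good sets shatter a set $X$ of five vertices. By Observation~\ref{obs:restrict}, the graph $G[X]\oplus Y$ is then triangle-free for every $Y\subseteq X$. A triple in $X$ spanning three, two, or zero edges is a triangle of $G[X]\oplus Y$ when $Y$ is, respectively, the empty set, its non-adjacent pair, or the triple itself. Hence each of the ten triples in $X$ spans exactly one edge. Every edge of $G[X]$ lies in exactly three of these triples, so $3\cdot|E(G[X])|=10$, which is impossible.
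\end{proof}

The next lemma is needed only to save a factor of $n$ in the running time.

\begin{lemma}\label{lem:close}
Any two sets $S$ and $T$ that are good for $G$ differ in at most ten vertices.
\end{lemma}

\begin{proof}
On $S\setminus T$, the triangle-free graphs $G\oplus S$ and $G\oplus T$ are complements of each other. Every graph on six vertices has a triangle or has one in its complement, so $|S\setminus T|\leq5$. By symmetry, $|T\setminus S|\leq5$.
\end{proof}

Let $v_1,\dots,v_n$ be the vertices of $G$ in any order, and let $G_i=G[\{v_1,\dots,v_i\}]$.

\begin{algo}[Listing the good sets]\label{alg}
\mbox{}\\
Input: A graph $G$.\\
Output: All sets $S\subseteq V(G)$ with $G\oplus S\in\cG$.
\begin{enumerate}
\item Let $L_0$ be the list whose only member is $\emptyset$.
\item For $i=1,\dots,n$, let $L_i$ consist of those sets $S$ and $S\cup\{v_i\}$, with $S\in L_{i-1}$, that are good for $G_i$.
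\item Output every $S\in L_n$ with $G\oplus S\in\cG$.
\end{enumerate}
\end{algo}

\begin{theorem}\label{thm:tf}
If $\cG$ is a class of triangle-free graphs whose $n$-vertex members can be recognized in time $f(n)$, then \PCG can be solved in time $\bigO(n^6+n^4\cdot f(n))$.
\end{theorem}

\begin{proof}
By Observation~\ref{obs:restrict}, if $S$ is good for $G_i$, then $S\setminus\{v_i\}$ is good for $G_{i-1}$. By induction, $L_i$ therefore lists exactly the good sets for $G_i$, each once. As every solution is good for $G_n=G$, Algorithm~\ref{alg} is correct.

By Lemma~\ref{lem:count}, every list has $\bigO(n^4)$ members. Thus Step~3 takes time $\bigO(n^4\cdot(n^2+f(n)))$, and Step~2 tests $\bigO(n^5)$ candidates in total. We store $G$ as an adjacency matrix and sets as bit vectors, so that adjacency in a partial complement can be checked in constant time.

A candidate $C$ in round $i$ is good exactly when the number of triangles through $v_i$ in $G_i\oplus C$ is zero, since $C\setminus\{v_i\}$ is good for $G_{i-1}$. We scan $L_{i-1}$ twice, once for the candidates without $v_i$ and once for those with $v_i$, and maintain this number. At the start of a scan we compute it in time $\bigO(n^2)$. By Lemma~\ref{lem:close} for $G_{i-1}$, we can pass from each candidate to the next by at most ten insertions or removals of a vertex $w\neq v_i$. Such a move changes only adjacencies at $w$, so we update the number by inspecting the at most $n$ triples $\{v_i,w,x\}$ before and after the move. Each candidate thus costs $\bigO(n)$ time, and Step~2 takes time $\bigO(n^6)$.
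\end{proof}

We remark that the exponent in Lemma~\ref{lem:count} cannot be lowered. Let $G$ consist of two disjoint copies of $K_{m,m}$, and let $S$ consist of the ends of one edge from each copy. A triangle of $G\oplus S$ would have to meet both copies, and hence lie inside $S$. But $S$ induces a $4$-cycle in $G\oplus S$. So at least $m^4=(n/4)^4$ sets are good for $G$.

\section{Complementing to degenerate classes}\label{sec:deg}

Let $d\geq1$. A graph is \emph{$d$-degenerate} if each of its nonempty induced subgraphs has minimum degree at most $d$. Deleting vertices of minimum degree one by one tests this property in quadratic time. It also shows that a $d$-degenerate graph on $m\geq1$ vertices has at most $d(m-1)$ edges.

\begin{theorem}\label{thm:deg}
If $\cG$ is a class of $d$-degenerate graphs whose $n$-vertex members can be recognized in time $f(n)$, then \PCG can be solved in time $\bigO((n+1)^{4d}\cdot(n^3+f(n)))$.
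\end{theorem}

\begin{proof}
In this proof, call $S$ good for $G$ if $G\oplus S$ is $d$-degenerate. Degeneracy passes to induced subgraphs, so Observation~\ref{obs:restrict} still holds and Algorithm~\ref{alg} is still correct.

Suppose that the good sets shatter a set $X$ of $4d+1$ vertices. Some good set avoids $X$ and another contains it, so both $G[X]$ and its complement are $d$-degenerate. Together they have at most $8d^2$ edges, whereas $X$ has $8d^2+2d$ pairs, a contradiction. The same holds for every $G_i$, so by Proposition~\ref{prop:ss} every list has at most $(n+1)^{4d}$ members. Testing each candidate in each of the $n$ rounds directly, in time $\bigO(n^2)$, and then performing Step~3 gives the stated bound.
\end{proof}

\section{Hardness of complementing to regular graphs}\label{sec:reg}

We now let the target degree be part of the input.

\defproblem{\PCRR}{A graph $G$ and an integer $r\geq1$.}{Is there a set $S\subseteq V(G)$ for which all degrees in $G\oplus S$ equal $r$?}

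As in~\cite{FGST}, we look for a $k$-clique in a regular graph by adding $k-1$ vertices of the wrong degree, which every solution must contain. If the degree is exactly $2k-2$, these vertices need no supporting gadget.

\begin{lemma}\label{lem:isolated}
Let $k\geq2$ and $r=2k-2$. Let $F$ be an $r$-regular graph, and obtain $F'$ from $F$ by adding a set $Z$ of $k-1$ isolated vertices. Then $F'\oplus S$ is $r$-regular if and only if $S=Z\cup C$ for a $k$-clique $C$ of $F$.
\end{lemma}

\begin{proof}
Complementing $S$ changes the degree of each $v\in S$ by $|S|-1-2|N_{F'}(v)\cap S|$ and preserves all other degrees. So the vertices of $Z$ reach degree $r$ exactly when $Z\subseteq S$ and $|S|=2k-1$, that is, when $S=Z\cup C$ for a set $C$ of $k$ vertices of $F$. In that case a vertex of $C$ keeps degree $r$ exactly when it has $k-1$ neighbors in $C$.
\end{proof}

It remains to arrange that the degree is $2k-2$. We use the standard device of making a graph regular by linking copies of it.

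\begin{theorem}\label{thm:reg}
The problem \PCRR is NP-complete.
\end{theorem}

\begin{proof}
The set $S$ is a certificate, so the problem is in NP. We reduce from \textsc{Clique}, the NP-complete problem of deciding whether a graph $G$ has a clique on $\ell$ vertices~\cite{Karp}. We may assume that $2\leq\ell\leq n$. Put $k=n+\ell$ and $r=2k-2$. Obtain $J$ from $G$ by adding $n$ vertices adjacent to each other and to all of $V(G)$. Then $J$ has a $k$-clique if and only if $G$ has an $\ell$-clique, and all degrees in $J$ are less than $2n\leq r$.

Take $2r$ disjoint copies of $J$, and write $(v,i)$ for the $i$th copy of $v$. For each $v\in V(J)$, place an $(r-\deg_J(v))$-regular bipartite graph on the $2r$ copies of $v$, using disjoint perfect matchings of $K_{r,r}$. The resulting graph $F$ is $r$-regular and is built in polynomial time.

The ends of every edge of $F$ agree in one coordinate. In a triangle this is the same coordinate for two of the edges, so all three vertices agree in it. It is not the first coordinate, because the copies of a vertex induce a bipartite graph. Hence every triangle of $F$, and so every $k$-clique, lies in one copy of $J$. Thus $F$ has a $k$-clique if and only if $G$ has an $\ell$-clique, and by Lemma~\ref{lem:isolated} the instance $(F',r)$ is equivalent to $(G,\ell)$.
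\end{proof}

The reduction also works if a regular graph of any degree is accepted. Suppose that $F'\oplus S$ is regular of a degree other than $r$. Then $V(F)\subseteq S$. A vertex of $Z\cap S$ would have larger degree than the vertices of $F$, so $S=V(F)$ and the common degree is $0$. This would make $F$ complete, which it is not.

\section{Conclusion and open problems}

For triangle-free and for degenerate classes, \PCG is tractable for the same reason: the solutions shatter no large set, and they can be built one vertex at a time. Since Algorithm~\ref{alg} lists all solutions, for these classes it also solves the minimization problem studied by Guti\'errez and Pal~\cite{GP}. We leave two questions.
\begin{itemize}
\item Can one decide in time $o(n^4)$ whether a graph has a triangle-free partial complement? By the example in Section~\ref{sec:tf}, such an algorithm cannot list all good sets.
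\item For fixed $d$, how many sets $S$ can make $G\oplus S$ a $d$-degenerate graph? Edgeless graphs give $\Omega(n^{d+1})$, and Section~\ref{sec:deg} gives $\bigO(n^{4d})$.
\end{itemize}

\appendix

\section{Appendix}

We recall the standard proofs of the two facts used in Section~\ref{sec:tf}.

\paragraph*{The Sauer--Shelah lemma.}
We prove Proposition~\ref{prop:ss} by induction on $n$. If $n=0$, then $|\cF|\leq1$. The same holds if $k=0$, because two distinct sets shatter a singleton. Otherwise fix an element $v$ and put
\[
\cF'=\{S\setminus\{v\}: S\in\cF\},\qquad
\cF''=\{S\in\cF: v\notin S,\ S\cup\{v\}\in\cF\}.
\]
Both are families of subsets of the other $n-1$ elements. If $\cF'$ shatters $X$, then so does $\cF$. If $\cF''$ shatters $X$, then $\cF$ shatters $X\cup\{v\}$. By induction, $|\cF|=|\cF'|+|\cF''|\leq n^k+n^{k-1}\leq(n+1)^k$.

\paragraph*{Ramsey's theorem for six vertices.}
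Let $v$ be a vertex of a six-vertex graph. After passing to the complement if necessary, $v$ has three neighbors. If two of them are adjacent, they form a triangle with $v$. Otherwise the three form a triangle in the complement.

\end{document}
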